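# Irreducibility of the Frobenius strata of rank-2 vector bundles in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**1 Introduction.** Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a smooth projective curve of genus $g\ge2$ over $k$. The Harder-Narasimhan polygon of the Frobenius pull-back stratifies the moduli space of semi-stable bundles of rank 2. For $p=2$, Yu and Xia [YX] (see also [JRXY]) computed the dimensions of the strata and proved that all of them are irreducible, on every curve.

For odd $p$, earlier work concerns existence, dimension and enumeration. Destabilized bundles exist on every curve ([LP]). With the determinant fixed, the strata can be indexed by their expected dimension $m$. Mochizuki's results give this dimension when $p\ge m+2$ ([M], [O]), and Joshi and Pauly obtain it for the components that contain a dormant oper ([JP1], [JP2]). The stratum $m=0$ is finite, and its points are counted in [W]. We know of no general result on the irreducibility of the other strata.

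This paper treats that question for all $p$ and $g$. On any curve, the $m$-th stratum is non-empty of pure dimension $m$, and it is connected if $m\ge1$. Our main result is that *it is irreducible for all curves outside a closed subset of codimension at least $m$ in the moduli space of curves*. In particular, on a general curve every stratum of positive dimension is irreducible. We also prove that *the strata of positive dimension are irreducible on all curves if and only if $p\le3$*. For each $p\ge5$, the Hermitian curve is a counterexample in both even and odd degree.

One question is left open. For $g\ge3$, is the largest stratum, which is the whole destabilized locus, irreducible on every curve? We prove this for $p=3$, and for $p=5$ and $g\ge8$. In the remaining cases we show only that the exceptional curves have at most $g+1$ moduli.

**2 The strata.** Let $F:X\to X'$ be the relative Frobenius morphism. As $k$ is perfect, the absolute Frobenius would give the same results. Write $\Omega=\Omega_X$ and $K=k(X)$, and identify $k(X')$ with $K^p$. For a bundle $E$ of rank 2, let $s(E)$ be the minimum of $\deg E-2\deg M$ over the line sub-bundles $M\subset E$.

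Fix an integer $d$ and a line bundle $\xi$ of degree $d$ on $X'$. For $m\le 2g-3$ with $m\equiv pd\pmod 2$, let $Z_m$ be the set of semi-stable bundles $V$ of rank 2 and degree $d$ on $X'$ such that
$$s(F^*V)\le m-(2g-2).$$
Let $Z_m(\xi)$ be the subset where $\det V\simeq\xi$. We shall see that these sets consist of stable bundles, are closed in the moduli space, and are empty for $m<0$. Up to isomorphism they depend on $(d,\xi)$ only through the parity of $d$.

**Theorem.** *Let $0\le m\le 2g-3$ and $m\equiv pd\pmod 2$.*

(a) *For every $X$, the locus $Z_m(\xi)$ is non-empty, projective and of pure dimension $m$, and $Z_m(\xi)\smallsetminus Z_{m-2}(\xi)$ is dense in it. It is connected if $m\ge1$.*

(b) *The curves for which $Z_m(\xi)$ is reducible lie in a closed subset of codimension $\ge m$ of the moduli space of curves of genus $g$.*

(c) *If $p\le3$ and $m\ge1$, or if $p=5$ and $2m\ge3g$, then $Z_m(\xi)$ is irreducible for every $X$.*

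(d) *Let $p\ge5$ and let $X$ be the curve $y^p+y=x^{p+1}$. Then $Z_{p-2}(\xi)$ is reducible for $d$ odd, and $Z_2(\xi)$ is reducible for $d$ even.*

*The same statements hold for $Z_m$, with dimension $m+g$ in* (a).

When $p=2$, the locus $Z_m$ is the stratum $\mathcal M_j$ of [YX] with $m=2(g-1-j)$. By [YX, 9.4 and 10], $Z_m$ and $Z_m(\xi)$ are then non-empty, proper and irreducible of dimensions $m+g$ and $m$, which gives the theorem. **From now on $p$ is odd.**

**3 Sub-sheaves of a direct image.** We use the parametrization of [YX], [LP] and [JP1]. Define $e$ by
$$m=2e+2g-2-pd,$$
so that $e<pd/2$. Let $L$ be a line bundle of degree $e$ on $X$.

**Lemma.** *Let $V$ have rank 2 and degree $d$, and let $\alpha:F^*V\to L$ be non-zero. If the adjoint map $V\to F_*L$ is injective, then $V$ is stable. If $V$ is semi-stable, then the adjoint map is injective.*

PROOF. A line bundle $M\subset F_*L$ has a non-zero map $F^*M\to L$, so $\deg M\le e/p<d/2$. Apply this to a line sub-bundle of $V$ for the first claim, and to an image of rank 1 for the second. ∎

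Let $Q_L$ be the Quot scheme of sub-sheaves of $F_*L$ of rank 2 and degree $d$. These schemes are the fibers of a projective scheme $\mathcal Q$ over $\mathrm{Pic}^e(X)$. Let $\mathcal Q(\xi)$ be the fiber at $\xi$ of $\det:\mathcal Q\to\mathrm{Pic}^d(X')$.

By the lemma, $\mathcal Q$ maps onto $Z_m$ and $\mathcal Q(\xi)$ maps onto $Z_m(\xi)$. So these loci are projective and consist of stable bundles. Let $\mathcal Q^*\subset\mathcal Q$ be the open set where $\alpha$ is surjective. By uniqueness of the Harder-Narasimhan filtration, $\mathcal Q^*$ is the inverse image of $Z_m\smallsetminus Z_{m-2}$ and maps bijectively onto it.

The Jacobian $J'$ of $X'$ acts on $\mathcal Q$ by $N\cdot(V,L)=(V\otimes N,L\otimes F^*N)$. The action maps
$$J'\times Q_L\to\mathcal Q,\qquad J'\times\mathcal Q(\xi)\to\mathcal Q\tag{1}$$
are base changes of the isogenies $N\mapsto F^*N$ and $N\mapsto N^2$. Both are therefore finite, flat and surjective, and the second is étale. In particular, $Z_m$ is connected (resp. irreducible) whenever $Z_m(\xi)$ is.

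**4 The Wronskian.** Consider a point $V\subset F_*L$ of $\mathcal Q$. A local frame $v_1,v_2$ of $V$ and a local trivialization of $L$ give functions $\psi_i=\alpha(v_i)$. The forms
$$\mathrm{Wr}(\psi_1,\psi_2)=\psi_1\,d\psi_2-\psi_2\,d\psi_1$$
glue to a section $w$ of $L^2\otimes\Omega\otimes(F^*\det V)^{-1}$. This section is non-zero, because $\psi_2/\psi_1\notin K^p$. Its divisor $D=D(V)$ has degree $m$. Thus $\mathcal Q$ is empty for $m<0$, and otherwise we obtain a morphism $D:\mathcal Q\to\mathrm{Sym}^mX$.

Let $A$ be the effective divisor such that $\alpha$ has image $L(-A)$. Then $D\ge2A$. After a rational trivialization of $L$, the generic fiber $V_\eta$ is a $K^p$-plane in $K$. We call $V$ *saturated* if $F_*L/V$ is locally free. In that case $V_\eta$ determines $V$.

**4.1 Lemma.** *Given $L$ and $D$, only finitely many saturated $V\in Q_L$ have $D(V)=D$.*

PROOF. As in [JP1], we play properness against affineness. It suffices to show that $V_\eta$ is constant along any complete integral curve $T\subset Q_L$ on which $D$ is constant.

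Choose an affine open set $U\subset X\smallsetminus D$ on which $L$ is trivial and $\Omega$ is generated by some $dt$. Put $\partial=d/dt$. Locally on $U\times T$, a frame of the universal sub-sheaf gives functions $\psi_1,\psi_2$ with invertible Wronskian. There is a unique operator $\partial^2+a\partial+b$ that kills both. It does not depend on the frame, since a change of frame has entries killed by $\partial$. Hence $a,b\in\mathcal O(U\times T)=\mathcal O(U)$.

The kernel of this operator on $K$ has dimension at most 2 over $K^p$. It therefore equals $V_\eta$ at every point of $T$. ∎

**4.2 Corollary.** *We have $\dim\mathcal Q\le g+m$. The non-saturated points form a set of dimension $\le g+m-(p-2)$. The points with $\deg A=a$ form a set of dimension $\le g+m-a$.*

PROOF. By Lemma 4.1 the saturated locus has dimension $\le g+m$. If $V$ has co-length $c\ge1$ in its saturation, the Wronskian divisor of the saturation has degree $m-pc$. The sub-sheaves of co-length $c$ of a rank-2 bundle depend on $2c$ parameters. So these points form a set of dimension $\le g+m-pc+2c$. This proves the first two claims.

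For the last, regard $V$ as a sub-sheaf of $F_*(L(-A))$. Its Wronskian divisor then has degree $m-2a$, and $A$ depends on $a$ parameters. ∎

**5 Local equations.** We will need to vary the curve. Let $\mathcal X\to S$ be a family of smooth projective curves of genus $g$ with a section, where $S$ is smooth and irreducible over $k$. Let $\xi$ be a line bundle of relative degree $d$ on $\mathcal X'$. Denote by $\mathcal Q_S$ and $\mathcal Q_S(\xi)$ the relative versions of $\mathcal Q$ and $\mathcal Q(\xi)$. The second map in (1) remains étale over $S$. Hence $\mathcal Q_S(\xi)$ is smooth over $k$, or a local complete intersection, at a point exactly when $\mathcal Q_S$ is.

Let $H$ be a small étale neighborhood of a point $(X,V,L)$ in the fiber product over $S$ of $\mathrm{Pic}^e(\mathcal X/S)$ and the moduli space of stable bundles on $\mathcal X'/S$. It is smooth of dimension $\dim S+5g-3$. We may assume that it carries universal bundles, and that the cohomology of $F^*V^\vee\otimes L$ is computed universally by a map $C^0\to C^1$ of vector bundles on $H$. Then
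$$\operatorname{rk}C^0-\operatorname{rk}C^1=\chi(F^*V^\vee\otimes L)=m-(4g-4).$$
By Lemma 3, the pull-back of $\mathcal Q_S$ to $H$ is the zero scheme of
$$\mathcal O(-1)\to C^1\tag{2}$$
on the bundle $\mathbb P(C^0)$ of lines in $C^0$. The expected dimension of this zero scheme is $\dim S+g+m$.

**Proposition.** *Let $m\ge0$. Then $\mathcal Q_S$ and $\mathcal Q_S(\xi)$ are local complete intersections. Their fibers over $S$ are non-empty, of pure dimension $g+m$ and $m$ respectively.*

PROOF. Everything except non-emptiness follows from (2) and Corollary 4.2. By a theorem of Hirschowitz ([H]; see [JP1, §2.3]), a bundle $E$ of rank $n\ge3$ has a sub-bundle $W$ of rank 2 with
$$2\deg E-n\deg W\le2(n-2)(g-1)+n-1.$$
The bundle $F_*L$ has rank $p$ and degree $e+(p-1)(g-1)$. For it the inequality reads $p\deg W\ge pd+m-(p-1)$. Thus $\deg W\ge d$, and $W$ has a sub-sheaf of rank 2 and degree $d$. ∎

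By Corollary 4.2, $\mathcal Q^*$ is now dense in $\mathcal Q$. By (1), it also meets $\mathcal Q(\xi)$ in a dense set. Together with **3**, this proves Theorem 2(a) except for connectedness.

**6 Connectedness.** In this section $p\ge5$ and $m\ge1$. The case $p=3$ is treated in **9**. The argument concerns the Quot scheme of a bundle of rank $n=p$ on $X'$ and uses nothing special about $F_*L$. Earlier connectedness results cover sub-sheaves of rank 1 (via [FL]) and sub-sheaves of very negative degree ([PR]).

Write $\chi(G,G')=\dim\mathrm{Hom}(G,G')-\dim\mathrm{Ext}^1(G,G')$. We use the following standard facts (cf. [La]).

- The stack of coherent sheaves $G$ of given rank and degree is smooth and irreducible of dimension $-\chi(G,G)$. In positive rank, its determinant map to the Picard variety is smooth with irreducible fibers.
- The stack of exact sequences $0\to G'\to G\to G''\to0$ is smooth over the stack of pairs $(G',G'')$, with irreducible fibers of dimension $-\chi(G'',G')$. Its dimension is therefore $-\chi(G,G)+\chi(G',G'')$.

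Let $\mathfrak S$ be the stack of pairs $(V,G)$, where $V$ is a bundle of rank 2 and degree $d$, and $G$ is a coherent sheaf of rank $r=n-2$ with $\chi(V,G)=m$. For $V\in Q_L$, the pair $(V,F_*L/V)$ belongs to $\mathfrak S$.

**6.1 Lemma.** *The locus $\mathrm{Ext}^1(V,G)\ne0$ has codimension $\ge2$ in $\mathfrak S$.*

PROOF. The sheaves that fit in an exact sequence of a given numerical type have codimension at least $-\chi(G',G'')$. This integer is at least $r\ge2$ when $G'$ is a non-zero torsion sub-sheaf of $G$. It exceeds $g-1\ge1$ when $G'$ is a sub-bundle of larger slope. So, outside codimension 2, both $G$ and $W=V\otimes\Omega_{X'}$ are semi-stable bundles.

By duality, we must bound the pairs that admit a non-zero map $\varphi:G\to W$. Fix the rank $i\le2$ and the degree of its image $I$. The triples $(G,W,\varphi)$ form an open part of a fiber product of two stacks of exact sequences, taken over the stack of sheaves $I$. Their dimension exceeds $\dim\mathfrak S$ by
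$$\epsilon=\chi(\ker\varphi,I)+\chi(I,\operatorname{coker}\varphi)+\chi(I,I)=\chi(G,I)+\chi(I,W)-\chi(I,I).$$
Put $a=\mu(I)-\mu(G)$ and $b=\mu(W)-\mu(I)$. Then $a,b\ge0$ by semi-stability, and $a+b<g-1$ because $\chi(G,W)=-m<0$. Hence
$$\epsilon=i\big(ra+2b-(r+2-i)(g-1)\big)\le ir\big(a+b-(g-1)\big)<0.$$
Forgetting $\varphi$ lowers the dimension by at least one more, since $\varphi$ can be rescaled. ∎

**6.2 Proposition.** *For every $X$, the scheme $\mathcal Q(\xi)$ is connected.*

PROOF. Let $\tilde Q$ be the scheme of pairs $(V,N)\in Q_L\times J'$ with $\det V\otimes N^2\simeq\xi$. It maps onto $\mathcal Q(\xi)$ by (1), so we show that $\tilde Q$ is connected.

Twist $F_*L$ by a line bundle of large degree, and change $d$ and $\xi$ accordingly. We obtain a globally generated bundle $E_0$ with $H^1(E_0)=0$, whose determinant $\delta$ has degree $\ge ng$. General sections exhibit it as a non-split extension
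$$0\to\mathcal O^{n-1}\to E_0\to\delta\to0.$$
Let $B$ be the open subset of $\mathbb P\,\mathrm{Ext}^1(\delta,\mathcal O^{n-1})$ where the middle term $E$ has $H^1(E)=0$.

We first check that the complement of $B$ has codimension $\ge2$. If $H^1(E)\ne0$, some non-zero map $\omega:\mathcal O^{n-1}\to\Omega_{X'}$ extends to $E$, so $\omega$ kills the extension class. For fixed $\omega$, the map $\mathrm{Ext}^1(\delta,\mathcal O^{n-1})\to\mathrm{Ext}^1(\delta,\Omega_{X'})$ is onto, and its target has dimension $\deg\delta+1-g$. Up to scalars, $\omega$ depends on $(n-1)g-1$ parameters. The codimension is thus at least $\deg\delta-ng+2\ge2$. By purity of the branch locus, $B$ is simply connected.

Let $\mathcal P\to B$ be the relative Quot scheme of sub-sheaves $V\subset E$ of rank 2 and degree $d$. Let $\tilde{\mathcal P}$ be its étale cover defined like $\tilde Q$. Then $\tilde Q$ is a fiber of the projective morphism $f:\tilde{\mathcal P}\to B$.

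Let $\mathfrak S_\delta\subset\mathfrak S$ be the locus $\det V\otimes\det G\simeq\delta$. A point of $\mathcal P$ amounts to a pair $(V,G)\in\mathfrak S_\delta$, a locally free extension $E$ of $G$ by $V$ with $H^1(E)=0$, and $n-1$ everywhere independent sections of $E$. Therefore both maps
$$\mathcal P\to\mathfrak S_\delta\xrightarrow{\ \det V\ }\mathrm{Pic}^d(X')$$
are smooth, with irreducible or empty fibers. The same holds for the base change $\tilde{\mathcal P}\to J'$ of their composite. So $\tilde{\mathcal P}$ is smooth and irreducible.

The locus in Lemma 6.1 is stable under twisting by $J'$, so it meets $\mathfrak S_\delta$ in codimension $\ge2$. Since $f$ is smooth wherever $\mathrm{Ext}^1(V,E/V)=0$, it is smooth outside codimension 2. In particular it is surjective.

Let $\tilde{\mathcal P}\to T\to B$ be the Stein factorization, so that $T$ is normal and irreducible. Let $\tau\in T$ be a point of codimension 1, with image $b\in B$. A generic point $z$ of the fiber over $\tau$ has codimension 1 in $\tilde{\mathcal P}$, so $f$ is smooth at $z$. The extension of discrete valuation rings $\mathcal O_b\subset\mathcal O_z$ thus has ramification index 1 and separable residue extension. The intermediate extension $\mathcal O_b\subset\mathcal O_\tau$ inherits both properties. By purity $T\to B$ is étale, so $T=B$. Hence all fibers of $f$ are connected. ∎

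**7 Singular points.** We return to the family in **5**. Let $X$ be a closed fiber, and let $\Theta\subset H^1(X,T_X)$ be the image of the Kodaira-Spencer map of $S$ at that point. The idea of deforming the curve while keeping $V$ fixed is Mochizuki's. He uses it to prove smoothness of the total space over the whole moduli stack of curves ([M]; see [O, §3]). We need a version for arbitrary $S$.

**Proposition.** *Suppose that $\mathcal Q_S$ is not smooth over $k$ at a point $(V,L,\alpha)$ above $X$. Then there is a non-zero $q\in H^0(X,\Omega^2)$ such that:*

(i) *$q$ is orthogonal to $\Theta$;*

(ii) *$\operatorname{div}q\ge D-A$; in particular, $q$ vanishes at every point of $D$;*

(iii) *the rational 1-forms $q\,\psi_i\psi_j/\mathrm{Wr}(\psi_1,\psi_2)$ are exact.*

PROOF. Consider the map from the tangent space of $H$ to $H^1(X,F^*V^\vee\otimes L)$ that sends a first-order deformation to the obstruction to extending $\alpha$. If it were onto, the differential of (2) would be onto and our point would be smooth. By duality, its image is therefore annihilated by a non-zero section
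$$\phi=\phi_1v_1+\phi_2v_2\in H^0(X,F^*V\otimes L^{-1}\otimes\Omega).$$

Let $\mathcal D$ be the sheaf of differential operators of order $\le1$ on $L$. It is an extension of $T_X$ by $\mathcal O_X$, and $H^1(X,\mathcal D)$ classifies first-order deformations of $(X,L)$. Such a deformation induces the trivial deformation of $X'$, because the Frobenius of $k[\varepsilon]$ factors through $k$. We may therefore keep $V$ constant. If the deformation has cocycle $(\partial_{ab})$, the obstruction has cocycle $v_i\mapsto\partial_{ab}(\psi_i)$, up to sign. So the map on $H^1$ induced by
$$\mathcal D\to\Omega,\qquad\partial\mapsto\phi_1\partial(\psi_1)+\phi_2\partial(\psi_2)\tag{3}$$
kills every class whose image in $H^1(T_X)$ lies in $\Theta$.

In particular it kills $H^1(\mathcal O_X)$, so the regular form $\phi_1\psi_1+\phi_2\psi_2$ is zero. Thus (3) factors through a map $q:T_X\to\Omega$. Since $H^1(\mathcal D)\to H^1(T_X)$ is onto, $q$ satisfies (i).

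Write $(\phi_1,\phi_2)=\rho\,(-\psi_2,\psi_1)$, with $\rho$ a rational 1-form. Then $q=\rho\,\mathrm{Wr}(\psi_1,\psi_2)\neq0$. As $\phi$ is regular, the poles of $\rho$ are locally bounded by $A$. This gives (ii), whose last clause follows from $D\ge2A$.

Finally, deform $V$ alone by a class $u\in H^1(X',\mathcal End\,V)$. The obstruction is $\pm\alpha\circ F^*u$. The trace map $F_*\Omega\to\Omega_{X'}$ is the Cartier operator $\mathcal C$. So the transpose of $u\mapsto\alpha\circ F^*u$ sends $\phi$ to the matrix $(\mathcal C(\phi_i\psi_j))$. This matrix vanishes, which is (iii). ∎

**8 Irreducibility.** Let $p\ge5$ and $m\ge1$.

**8.1 Lemma.** *Suppose that the singular locus of $\mathcal Q_S(\xi)$ meets every closed fiber in dimension $\le m-2$. Then the generic fiber over $S$ is geometrically irreducible.*

PROOF. By Proposition 5 and Serre's criterion, $\mathcal Q_S(\xi)$ is normal. Its generic fiber is normal, and stays so over a separable closure of $k(S)$. It is geometrically connected by Proposition 6.2, applied over an algebraic closure of $k(S)$. So it is irreducible over the separable closure. A purely inseparable extension does not change its topology. ∎

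**8.2 Proof of Theorem 2(b) for $p\ge5$.** The case $m=0$ is vacuous. Cover the moduli stack of curves by finitely many étale charts on which the curve has a section. Use the section to define $\xi$. In each chart, the points over which $\mathcal Q(\xi)$ is geometrically reducible form a constructible set ([EGA, 9.7.7]). Suppose that this set has codimension $c\le m-1$. It then contains a smooth irreducible locally closed subvariety $S$ of codimension $c$.

At a closed point of $S$, the space $\Theta^\perp\subset H^0(X,\Omega^2)$ has dimension $c$. Consider the singular points of $\mathcal Q_S(\xi)$ in the fiber there. The non-saturated ones form a set of dimension $\le m-3$, by Corollary 4.2 and (1).

For a saturated singular point, Proposition 7 shows that $D$ is supported on the zeros of some $q\in\mathbb P(\Theta^\perp)$. Each $q$ allows finitely many $D$. Each $D$ allows finitely many $L$, since $L^2\otimes\Omega\simeq(F^*\xi)(D)$. Each pair $(L,D)$ allows finitely many $V$, by Lemma 4.1. So these points form a set of dimension $\le c-1\le m-2$.

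By Lemma 8.1 the generic fiber over $S$ is geometrically irreducible. This contradicts the choice of $S$. ∎

**9 Characteristics 3 and 5.** The next two results give Theorem 2(c), and complete (a) and (b) for $p=3$.

**9.1 Proposition.** *If $p=3$ and $m\ge1$, then $\mathcal Q(\xi)$ is irreducible.*

PROOF. Let $T$ be the variety of pairs $(L,D)\in\mathrm{Pic}^e(X)\times\mathrm{Sym}^mX$ with $L^2\otimes\Omega\simeq(F^*\xi)(D)$. It is the étale cover of $\mathrm{Sym}^mX$ induced by multiplication by 2 on the Jacobian $J$ of $X$. As $m\ge1$ and $\pi_1(X)\to\pi_1(J)$ is onto, $T$ is irreducible of dimension $m$.

Let $t\in K\smallsetminus K^3$. The map $\mathrm{Wr}:\bigwedge^2_{K^3}K\to K\,dt$ sends $1\wedge t$, $1\wedge t^2$, $t\wedge t^2$ to $dt$, $2t\,dt$, $t^2dt$, so it is injective. Hence $(L,D)$ determines $V_\eta$, and the saturated locus of $\mathcal Q(\xi)$ injects into $T$. By Corollary 4.2 and Proposition 5, this locus is dense and of pure dimension $m$. Each of its components has dense image in $T$, so there is only one. ∎

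**9.2 Proposition.** *If $p=5$ and $2m\ge3g$, then $\mathcal Q(\xi)$ is irreducible.*

PROOF. We apply Lemma 8.1 with $S=\operatorname{Spec}k$. Suppose that the singular locus has a component $\Sigma$ of dimension $\ge m-1$. By Corollary 4.2, a general point of $\Sigma$ is saturated and has $\deg A\le1$. Let $q$ and $\rho$ be as in **7** for such a point.

We claim that $q$ vanishes twice at each point $P$ of $D$ outside $A$. If $P$ is a multiple point of $D$, this follows from Proposition 7(ii). If it is simple, choose frames with $\psi_1=1$ and $\operatorname{ord}_P\psi_2=2$. The exact form $\rho\psi_2^2$ cannot have order 4, so $\rho$ vanishes at $P$. This proves the claim.

By Lemma 4.1, $D(\Sigma)$ has dimension $\ge m-1$. So some $m-1$ of the points of $D$ are general in $X^{m-1}$. Consequently
$$\Omega^2(-P_1-2P_2-\dots-2P_{m-1})$$
has a non-zero section for general $P_1,\dots,P_{m-1}$. Its degree is $4g-1-2m\le g-1$. The inequalities $3g\le2m\le4g-6$ give $m-2\ge g$, so it is a general line bundle of that degree. Such a bundle has no sections, a contradiction. ∎

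**10 The Hermitian curve in odd degree.** From now on $p\ge5$, and $X$ is the smooth plane curve $y^p+y=x^{p+1}$, of genus $p(p-1)/2$. It has one point $\infty$ at infinity, where $x$ and $y$ have poles of order $p$ and $p+1$. We have $\operatorname{div}(dx)=(p-2)(p+1)\infty$.

For $P\in X$, let $P^\flat\in X$ be the point whose coordinates are the $p^2$-th roots of those of $P$. Let $\ell_P$ be the equation of the tangent line at $P^\flat$. Thus $\ell_\infty=1$, and $\ell_P=y-a^px+b^p$ if $P^\flat=(a,b)$. The identity $\ell_P^p+\ell_P=(x-a)^p(x-a^{p^2})$ gives the classical formula
$$\operatorname{div}\ell_P=P+pP^\flat-(p+1)\infty.\tag{4}$$
Let $W_i\subset K$ be the space of polynomials in $x$ of degree $\le i$ with coefficients in $K^p$. Since $y=x^p\cdot x-y^p$, every $\ell_P$ lies in $W_1$.

**Proposition.** *For $d$ odd, $Z_{p-2}$ has an irreducible component disjoint from $Z_{p-4}$. In particular it is reducible.*

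PROOF. We may take $d=p-2$. Then $m=p-2$ corresponds to $e=0$, and we take $L=\mathcal O_X$. Let $R\subset Q_L$ be the closed set of those $V$ that contain $\mathcal O_{X'}\subset F_*\mathcal O_X$. For these $V$ the map $\alpha$ is onto, so $R\subset\mathcal Q^*$.

Given $P_1,\dots,P_{p-2}\in X$, put $\omega=\ell_{P_1}\cdots\ell_{P_{p-2}}\,dx$. This form lies in $W_{p-2}\,dx$, so it is exact. By (4) its divisor is $\sum P_i+p\sum P_i^\flat$. Multiplication by $\omega$ therefore embeds $M=\mathcal O_{X'}(\sum F(P_i^\flat))$ in the sheaf $F_*\mathcal O_X/\mathcal O_{X'}$ of locally exact forms. The inverse image of $M$ in $F_*\mathcal O_X$ is a point $V\in R$ with $D(V)=\sum P_i$. Hence $\dim R=m$.

By **3**, the image of $J'\times R$ in $Z_m$ is closed, has dimension $g+m$, and misses $Z_{m-2}$. But $Z_{m-2}\subset Z_m$ is non-empty, by Theorem 2(a). ∎

**11 The Hermitian curve in even degree.** For $f\in K\smallsetminus K^p$, call the orbit $[f]$ of $f$ under $\mathrm{PGL}_2(K^p)$ its *class*. A class is *unbranched* if it contains a local parameter at every point of the curve. For $V\in Z_m$ put $[V]=[\psi_2/\psi_1]$. The kernel of $\alpha$ is the Harder-Narasimhan sub-bundle, so $[V]$ depends only on $V$. It is unchanged by twisting.

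These definitions, and the next lemma, apply to any curve of genus $\ge2$.

**11.1 Lemma.** *For $d$ even, the classes of the bundles in $Z_0$ are exactly the unbranched classes.*

PROOF. If $D=0$, then at each point we can choose frames with $\psi_1=1$ and $\psi_2$ a local parameter.

Conversely, let $[f]$ be unbranched. For each $P$ write $K^p+K^pf=h_P(K^p+K^p\tau_P)$, with $h_P\in K^*$ and $\tau_P$ a local parameter. We can take $h_P=1$ for almost all $P$. Let $L\subset K$ be the line bundle with stalks $h_P\mathcal O_P$, and put $V=F_*L\cap(K^p+K^pf)$. Then $h_P,h_P\tau_P$ is a frame of $V$, so $D(V)=0$. Thus $p\deg V=2\deg L+2g-2$, and $\deg V$ is even. By Lemma 3, a twist of $V$ lies in $Z_0$. ∎

On the Hermitian curve, $[x]$ is unbranched: it contains the local parameters $x-x(P)$ and $x/y$.

**11.2 Lemma.** *The Hermitian curve has an unbranched class different from $[x]$.*

PROOF. The functions $u=x^p+x$ and $v=y+x^2/2$ define a map $\pi:X\to Y$ to the curve $v^p+v=u^2/2$. The curve $Y$ has genus $(p-1)/2\ge2$ and one point $\infty_Y$ at infinity, and $\operatorname{div}(du)=(p-3)\infty_Y$. By Theorem 2(a) and Lemma 11.1, $Y$ has an unbranched class $[h]$.

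We claim that $[h]$ stays unbranched on $X$. Since $\pi^*du=dx$, the map $\pi$ is étale away from $\infty$. Let $\sigma$ and $t$ be local parameters at $\infty_Y$ and $\infty$. Comparing the poles of $u$ and the zeros of $du$ on the two curves gives
$$\operatorname{ord}_\infty\sigma=p,\qquad\operatorname{ord}_\infty d\sigma=(p-2)(p+1)-p(p-3)=2p-2.$$
So $\sigma=ct^p+c't^{2p-1}+\cdots$ with $c,c'\in k^*$. Then $t^{2p}/(\sigma-ct^p)$ is a local parameter at $\infty$, and it belongs to $[\sigma]=[h]$. This proves the claim.

Suppose that $[h]=[x]$ on $X$. As $[x]=[u]$, the elements $1,u,h,uh$ are dependent over $K^p$. The powers $1,u,\dots,u^{p-1}$ form a basis both of $K$ over $K^p$ and of $k(Y)$ over $k(Y)^p$. So the dependence holds over $k(Y)^p$, and $[u]=[h]=[\sigma]$ on $Y$.

Write $u=(a_1+a_2\sigma)/(a_3+a_4\sigma)$ with $a_i\in k(Y)^p$. Then
$$du=(a_2a_3-a_1a_4)(a_3+a_4\sigma)^{-2}d\sigma$$
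has order $\equiv0$ or $-2\pmod p$ at $\infty_Y$. Its order is $p-3$, a contradiction. ∎

**11.3 Proposition.** *For $d$ even, $Z_2$ is reducible.*

PROOF. We may take $d=p+3$. Then $m=2$ corresponds to $e=2p+2$, and we take $L=\mathcal O_X((2p+2)\infty)$.

Equip $W_2$ with the non-degenerate form
$$\langle a+bx+cx^2,\ a'+b'x+c'x^2\rangle=2ac'-bb'+2ca'.$$
For non-zero $\ell\in W_1$ we have $(\ell^2)^\perp=\ell W_1$. If $P_1\ne P_2$, then $\ell_{P_1}$ and $\ell_{P_2}$ are independent over $K^p$ by (4). In that case $(\ell_{P_1}\ell_{P_2})^\perp$ is spanned by $\ell_{P_1}^2$ and $\ell_{P_2}^2$.

Let $R\subset Q_L$ be the set of $V$ such that, for some $P_1,P_2\in X$,
$$D(V)=P_1+P_2\quad\text{and}\quad V_\eta=(\ell_{P_1}\ell_{P_2})^\perp.$$
The point $P$ and the line $\ell_P=0$ depend algebraically on $P^\flat$. So these are closed conditions on $(P_1^\flat,P_2^\flat,V)\in X\times X\times Q_L$, and $R$ is closed.

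We show that every pair $P_1\ne P_2$ occurs. Let $V\subset F_*L$ be the saturated sub-sheaf whose generic fiber is spanned by $\ell_{P_1}^2$ and $\ell_{P_2}^2$. Fix $P\in X$. Put $(\gamma,\tau)=(1,x-x(P))$ if $P\neq\infty$, and $(\gamma,\tau)=(y,x/y)$ if $P=\infty$. Then $\tau$ is a local parameter, $\gamma^2$ generates $L_P$, and $W_1=\gamma(K^p+K^p\tau)$.

Write $\mathcal O'=\mathcal O_P^p$. Up to a factor in $K^p$, we have $\ell_{P_i}=\gamma\lambda_i$ with $\lambda_i$ primitive in $\mathcal O'+\mathcal O'\tau$. The order of $\lambda_i$ at $P$ is 0 or 1. Reading (4) modulo $p$, we see that it is 1 exactly when $P=P_i$.

The stalk of $\gamma^{-2}V$ is a direct summand of $\Lambda=\mathcal O'+\mathcal O'\tau+\mathcal O'\tau^2$, and $\mathrm{Wr}:\bigwedge^2\Lambda\to\Lambda\,d\tau$ is an isomorphism. So the Wronskian of $V$ is a primitive element of $\Lambda\,d\tau$. It is $K^p$-proportional to $\mathrm{Wr}(\lambda_1^2,\lambda_2^2)$, hence to $\lambda_1\lambda_2\,d\tau$. The latter is also primitive, by Gauss's lemma, so the two differ by a unit. Thus $D(V)=P_1+P_2$, which forces $\deg V=d$. Hence $V\in R$, and $V\in\mathcal Q^*$ because $D(V)$ is reduced.

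It follows that the image $Z$ of $J'\times R$ in $Z_2$ is closed of dimension $g+2$. If $V\in R$ is not in $\mathcal Q^*$, then $D\ge2A$ forces $P_1=P_2$. In that case $V_\eta=\ell_{P_1}W_1$, so $[V]=[x]$. Every bundle in $Z\cap Z_0$ therefore has class $[x]$.

By Lemmas 11.1 and 11.2, some bundle in $Z_0\subset Z_2$ has another class. So $Z$ is a proper closed subset of $Z_2$ of full dimension. ∎

By **3**, reducibility of $Z_m$ implies that of $Z_m(\xi)$. Propositions 10 and 11.3 thus give (d), and Theorem 2 is proved.
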